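\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Pro}[Th]{Proposition}

\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pf}{Pf}

\newcommand{\la}{\lambda}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Paz's conjecture for double eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Paz's conjectured bound $2n-2$ for the length of every generating set of the $n\times n$ matrix algebra whose generic determinant is the square of an irreducible polynomial. For such sets, the bound is optimal up to an additive constant. We also show that the same statement for all powers of irreducible polynomials is equivalent to the full conjecture, which we do not settle.
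\end{abstract}

\maketitle

\section{Introduction}
Paz~\cite{Paz} conjectured in 1984 that if a set of matrices generates the full $n\times n$ matrix algebra, then the products of at most $2n-2$ generators span it. This would be best possible~\cite{L}. Paz's quadratic bound was improved in~\cite{Pap, Sh, Sp}, and recently Vorotnikov, Glebskii, Shipova and Afanasev~\cite{V} reached $3n/\sqrt2-2$. They also proved the conjecture for $n\le 33$ and for odd $n\le 43$. For arbitrary $n$, it is known when some linear combination of the generators has $n$ distinct eigenvalues~\cite{FGG}, is nonderogatory~\cite{GLMS}, or has a minimal polynomial of degree greater than $n/2$ \cite[Section~7]{V}.

These criteria do not apply when all Jordan blocks of all linear combinations come in pairs, as they do for matrices that are self-adjoint with respect to a symplectic form. Here we prove the conjecture in the basic case of this kind, where the determinant of a generic linear combination of the generators and the identity is the square of an irreducible polynomial. The proof pairs the left eigenvectors of one linear combination with the right eigenvectors of another, and lets this pairing degenerate. The sets that we treat can have length at least $2n-14$. We do not prove the conjecture in general, but we show that it reduces to the analogous question for higher powers of an irreducible polynomial.

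\subsection*{Notation and terminology}
Extension of scalars does not change lengths, so we work over an algebraically closed field $K$, of any characteristic. Over other fields, `irreducible polynomial' should be read as `absolutely irreducible polynomial'. Topological terms refer to the Zariski topology.

We write $K^{n\times r}$ for the space of $n\times r$ matrices, $M_n(K)$ for $K^{n\times n}$, and $E_{ij}$ for the matrix units. Vectors are columns and covectors are rows. The \emph{left kernel} of a matrix $x$ consists of the covectors $u$ with $ux=0$.

Throughout, $n\ge2$ and $S$ generates $M_n(K)$ as a unital algebra. Let $L_k=L_k(S)$ be the span of all words of length at most $k$ in $S$, the empty word being $I$. We put
$$L=L_1,\qquad L_{-1}=0,\qquad h_k=\dim L_k-\dim L_{k-1}.$$
The \emph{length} $\ell=\ell(S)$ is the least $k$ with $L_k=M_n(K)$. The \emph{generic determinant} of $S$ is the restriction of $\det$ to $L$. Since $L_{\ell-1}\ne M_n(K)$, we can fix a matrix $C\ne0$ such that
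\begin{equation}\label{C}
\tr(aC)=0\qquad\text{for all } a\in L_{\ell-1}.
\end{equation}

\section{Slow matrices}
\subsection*{Definition and a criterion}
As in \cite{Paz, V}, we bound the length by bounding the increments $h_k$ from below.

\begin{Lemma}\label{count}
Suppose that a vector $v\ne0$ and a covector $u\ne0$ satisfy
\begin{equation}\label{uv}
\dim L_kv+\dim uL_{\ell-k}\le n+h_k\qquad(k=0,\dots,\ell).
\end{equation}
Then $\ell\le 2n-2$.
\end{Lemma}

\begin{proof}
If $L_kv=L_{k+1}v$, then this nonzero subspace is invariant under $S$, so it is $K^n$. This gives the standard estimate $\dim L_kv\ge\min(k+1,n)$, cf.~\cite{Pap}. The same holds for $uL_k$. We may assume that $\ell\ge n-1$. Summing~\eqref{uv}, we get
$$n^2=\sum_{k=0}^{\ell}h_k\ge 2\sum_{k=0}^{\ell}\min(k+1,n)-n(\ell+1)=n(\ell+1)-n(n-1),$$
which is the claim.
\end{proof}

\begin{Def}
A matrix $M\in M_n(K)$ is \emph{slow} if
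$$\dim(L_kM+L_{k-1})\le\dim L_k\qquad(k=0,\dots,\ell).$$
\end{Def}

The left hand side is the rank of the linear map $(a,b)\mapsto aM+b$ on $L_k\oplus L_{k-1}$. Hence the slow matrices form a closed set. Scalar multiples of slow matrices are slow, so this set is defined by homogeneous equations.

\begin{Pro}\label{rankone}
If there is a slow matrix $M$ with $\rk MC=1$, then $\ell\le2n-2$.
\end{Pro}

\begin{proof}
Write $MC=vu$, with a vector $v$ and a covector $u$. Consider the bilinear form
$$(a,b)\mapsto uabv=\tr(abMC)\qquad(a\in L_{\ell-k},\ b\in L_k).$$
Its rank is that of the natural pairing of $uL_{\ell-k}$ with $L_kv$, so it is at least $\dim uL_{\ell-k}+\dim L_kv-n$.

On the other hand, by~\eqref{C}, the form vanishes whenever $bM\in L_{k-1}$. The matrices $b\in L_k$ with this property form a subspace of codimension
$$\dim(L_kM+L_{k-1})-\dim L_{k-1}\le h_k.$$
So the rank is at most $h_k$, and Lemma~\ref{count} applies.
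\end{proof}

\subsection*{Pairing two kernels}
Let $x,x'\in L$ be singular matrices of the same rank $n-r$, and assume that
\begin{equation}\label{same}
\dim L_jx=\dim L_jx'\qquad(j=0,\dots,\ell).
\end{equation}
Let the rows of $W\in K^{r\times n}$ form a basis of the left kernel of $x$, and let the columns of $V\in K^{n\times r}$ form a basis of the kernel of $x'$.

\begin{Pro}\label{pair}
Let $y\in L$ and $\kappa=WyV\in M_r(K)$.
\begin{enumerate}
\item[(a)] If $\kappa$ is invertible, then $V\kappa^{-1}W$ is slow.
\item[(b)] If $\rk\kappa=r-1$, and a covector $f$ satisfies $f\kappa=0$ and $fWC\ne0$, then $\ell\le2n-2$.
\end{enumerate}
\end{Pro}

\begin{proof}
Fix $0\le k\le\ell$, and consider the subspaces
$$\mathcal A=L_kV,\qquad \mathcal B=\{T\in K^{n\times r}: TW\in L_{k-1}\}$$
of $K^{n\times r}$. Right multiplication by $V$ annihilates $L_{k-1}x'\subseteq L_k$, so
$$\dim\mathcal A\le\dim L_k-\dim L_{k-1}x'.$$
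The map $T\mapsto TW$ identifies $\mathcal B$ with $\{a\in L_{k-1}:ax=0\}$, so
$$\dim\mathcal B=\dim L_{k-1}-\dim L_{k-1}x.$$
Using~\eqref{same} and the inclusion $\mathcal BWy\subseteq L_k$, we obtain
\begin{equation}\label{AB}
\dim\mathcal A-\dim\mathcal B\le h_k,\qquad \mathcal B\kappa\subseteq\mathcal A.
\end{equation}

(a) Put $M=V\kappa^{-1}W$. The space $L_kM=\mathcal A\kappa^{-1}W$ contains $\mathcal BW$, and so does $L_{k-1}$. Therefore,
$$\dim(L_kM+L_{k-1})\le\dim\mathcal A+\dim L_{k-1}-\dim\mathcal B\le\dim L_k.$$

(b) Choose a vector $e\ne0$ with $\kappa e=0$, and put $v=Ve$ and $u=fWC$. The surjection $\mathcal A\to L_kv$, $T\mapsto Te$ annihilates $\mathcal B\kappa$. By~\eqref{AB},
$$\dim L_kv\le\dim\mathcal A-\dim\mathcal B\kappa\le h_k+\dim\{T\in\mathcal B:T\kappa=0\}.$$
The left kernel of $\kappa$ is spanned by $f$. Hence any $T\in\mathcal B$ with $T\kappa=0$ has the form $T=tf$, where $t$ is a vector and $tfW\in L_{k-1}$. For $a\in L_{\ell-k}$, formula~\eqref{C} gives $uat=\tr(atfWC)=0$. These vectors $t$ therefore lie in a space of dimension $n-\dim uL_{\ell-k}$. This proves~\eqref{uv}, and Lemma~\ref{count} applies.
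\end{proof}

\section{Double eigenvalues}
\subsection*{The main theorem}
Condition~\eqref{same} holds for any two general members of an irreducible family. We can thus move $x$ and $x'$ independently of each other, and then pass to limits of the resulting slow matrices.

\begin{Th}\label{main}
Let $H\subseteq L$ be an irreducible, locally closed set of matrices of rank $n-2$. Suppose that their kernels span the space of all vectors, and their left kernels span the space of all covectors. Then $\ell(S)\le2n-2$.
\end{Th}

\begin{proof}
Assume that $\ell>2n-2$. We shall find a nontrivial invariant subspace of $S$.

The rank is constant on $H$, so the kernel and the left kernel define morphisms from $H$ to Grassmannians. As $H$ is irreducible, both spanning conditions are inherited by all nonempty open subsets of $H$. For $x\in H$, let the columns of $V(x)\in K^{n\times2}$ and the rows of $W(x)\in K^{2\times n}$ be bases of the kernel and of the left kernel of $x$, respectively. After shrinking $H$, we may assume that
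\begin{itemize}
\item the map $x\mapsto V(x)$ is regular;
\item condition~\eqref{same} holds for all $x,x'\in H$;
\item $W(x)C\ne0$ for all $x\in H$.
\end{itemize}
The last condition is open, and it holds somewhere because the left kernels span and $C\ne0$.

\smallskip
\emph{Step 1. For every $x\in H$, there is an $x'\in H$ such that $W(x)V(x')$ is invertible.}

Suppose that this fails for $x$. The covectors $f$ with $fW(x)C=0$ form a proper subspace of a plane, so they are all multiples of some $f_0\ne0$. If $W(x)V(x')$ has rank 1, then its left kernel is spanned by $f_0$, by Proposition~\ref{pair}(b) with $y=I$. Otherwise, $W(x)V(x')=0$. So the nonzero covector $f_0W(x)$ annihilates the kernels of all $x'\in H$, a contradiction.

\smallskip
\emph{Step 2. If $x\in H$, $0\ne N\in K^{n\times2}$, and $NW(x)$ is slow, then $\rk N=2$.}

By Step 1 and Proposition~\ref{pair}(a), there is a slow matrix $N'W(x)$ with $\rk N'=2$. Proposition~\ref{rankone} shows that
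$$\rk W(x)C=\rk N'W(x)C\ne1.$$
Thus $\rk W(x)C=2$, and consequently $\rk N=\rk NW(x)C$. By Proposition~\ref{rankone} again, this is not 1.

\smallskip
Now fix $x_0\in H$. Let $H'$ be the nonempty open set of all $x'\in H$ such that $W(x_0)V(x')$ is invertible, and put
$$\tilde V(x')=V(x')\bigl(W(x_0)V(x')\bigr)^{-1}\qquad(x'\in H').$$
By Proposition~\ref{pair}(a), the matrix $\tilde V(x')W(x_0)$ is slow.

\smallskip
\emph{Step 3. For every $x\in H$, there is an invertible $g_x\in M_2(K)$ such that $g_xW(x)\,y\,\tilde V(x')$ is a scalar matrix for all $x'\in H'$ and $y\in L$.}

Consider the closed set
$$Z=\{([N],[g]) : NW(x_0)\text{ and }NgW(x)\text{ are slow}\}$$
in $\PP(K^{n\times2})\times\PP(M_2(K))$. Its projection $G$ to $\PP(M_2(K))$ is closed. If $([N],[g])\in Z$, then $\rk N=2$ by Step 2. Hence $Ng\ne0$, and Step 2 gives $\rk Ng=2$. So $G$ does not meet the quadric $\det g=0$. A projective variety of positive dimension meets every hypersurface, whence $G$ is finite.

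Let $\Omega$ be the set of pairs $(x',y)\in H'\times L$ for which
$$\kappa=W(x)\,y\,\tilde V(x')$$
is invertible. It is open. It is nonempty by Step 1, since any two nonempty open subsets of $H$ meet. So $\Omega$ is irreducible and dense in $H'\times L$. By Proposition~\ref{pair}(a), we have $([\tilde V(x')],[\kappa^{-1}])\in Z$ for $(x',y)\in\Omega$. The morphism $(x',y)\mapsto[\kappa^{-1}]$ therefore maps $\Omega$ into the finite set $G$, and must have a constant value $[g_x]$. Then $g_x\kappa$ is scalar on $\Omega$, and by density on $H'\times L$.

\smallskip
\emph{Step 4. The set $S$ has a nontrivial invariant subspace.}

For $i=1,2$, let $\mathcal V_i$ be the span of the $i$-th columns of all $\tilde V(x')$, and let $\mathcal W_i$ be the span of the $i$-th rows of all $g_xW(x)$. These four spaces are nonzero. Step 3 gives
$$\mathcal W_2L\mathcal V_1=0,\qquad \mathcal W_1L\mathcal V_2=0.$$
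Since $I\in L$, it follows that
$$\dim\mathcal W_2+\dim\mathcal V_1\le n,\qquad\dim\mathcal W_1+\dim\mathcal V_2\le n.$$
By the spanning conditions, the four dimensions add up to at least $2n$. So both inequalities are equalities, and $\mathcal V_1$ is the annihilator of $\mathcal W_2$. Thus $0\ne\mathcal V_1\ne K^n$ and $L\mathcal V_1\subseteq\mathcal V_1$. This is impossible, because $S$ generates $M_n(K)$.
\end{proof}

\subsection*{Squares of irreducible polynomials}
We now deduce the result announced in the Introduction. We use the theorem of Guterman, Laffey, Markova and \v Smigoc~\cite{GLMS}: a generating set of $M_n(K)$ that contains a nonderogatory matrix has length at most $2n-2$.

\begin{Cor}\label{square}
If the generic determinant of $S$ is the square of an irreducible polynomial, then $\ell(S)\le2n-2$.
\end{Cor}

\begin{proof}
Let the generic determinant be $p^2$, and let $X\subset L$ be the irreducible hypersurface $p=0$. An irreducible polynomial over $K$ has a nonzero partial derivative. We can therefore choose an invertible $y\in L$ such that the directional derivative $\partial_yp$ is not the zero polynomial. Having smaller degree than $p$, it does not vanish identically on $X$.

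Let $n-d$ be the largest rank occurring on $X$. Then $p^d$ divides the generic determinant, see e.g.\ \cite[Lemma~3.2]{BF}, so $d$ is 1 or 2. Put
$$H=\{x\in X:\rk x=n-d,\ \partial_yp(x)\ne0\}.$$
This is a nonempty open subset of $X$, so $\dim(X\setminus H)\le\dim L-2$. Hence there is an $a\in L$ such that the lines $a+KI$ and $a+Ky$ both miss $X\setminus H$.

If $d=1$, then all eigenspaces of $a$ are one-dimensional, i.e., $a$ is nonderogatory. Adding $a$ to $S$ does not change the spaces $L_k$, so~\cite{GLMS} applies.

Let $d=2$. The polynomial $p(a-\la y)$ has degree $n/2$ in $\la$. At each root, $a-\la y$ lies in $H$, so the root is simple. The kernels of these $n/2$ matrices are two-dimensional eigenspaces of $y^{-1}a$ for distinct eigenvalues, and therefore span $K^n$. Likewise, their left kernels are left eigenspaces of $ay^{-1}$, and span the space of covectors. Theorem~\ref{main} completes the proof.
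\end{proof}

\subsection*{Self-adjoint matrices for a symplectic form}
Let $n$ be even, and let $B\in M_n(K)$ be invertible and alternating. Call a matrix $s$ \emph{self-adjoint} if $Bs$ is alternating. Over $\C$, examples are the complex forms of Hermitian quaternion matrices of size $n/2$. The minimal polynomial of a self-adjoint matrix has degree at most $n/2$.

\begin{Cor}
If $S$ consists of self-adjoint matrices, and the Pfaffian $x\mapsto\Pf(Bx)$ is an irreducible polynomial on $L$, then $\ell(S)\le2n-2$.
\end{Cor}

\begin{proof}
We have $\det x=\bigl(\Pf(Bx)/\Pf(B)\bigr)^2$ on $L$. Apply Corollary~\ref{square}.
\end{proof}

\section{Long generating sets}
The examples in this section are block versions of the well-known pair of length $2m-2$ in $M_m(K)$, namely
$$J=\sum_{i=1}^{m-1}E_{i,i+1},\qquad R=E_{m,1}.$$

\subsection*{Polynomial notation}
Let $m\ge5$, and identify $M_{rm}(K)$ with $M_r(K)\otimes M_m(K)$. Put $x=I\otimes J$. For a polynomial
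$$Y(\xi,\eta)=\sum Y^{(i,j)}\xi^i\eta^j$$
with coefficients in $M_r(K)$, put
$$[Y]=\sum Y^{(i,j)}\otimes J^iRJ^j.$$
Since $J^iRJ^j=E_{m-i,1+j}$ for $0\le i,j<m$, this identifies $M_{rm}(K)$, as a vector space, with the space of such polynomials modulo $\xi^m$ and $\eta^m$. Powers of $x$ correspond to polynomials with scalar coefficients.

The product $RJ^cR$ equals $R$ for $c=m-1$, and is zero otherwise. It follows that
\begin{equation}\label{word}
x^i[Y_1]x^{c_1}[Y_2]\cdots x^{c_{k-1}}[Y_k]x^j=[\xi^i\eta^jF],
\end{equation}
where $F$ is the coefficient of $t_1^{m-1-c_1}\cdots t_{k-1}^{m-1-c_{k-1}}$ in
$$Y_1(\xi,t_1)Y_2(t_1,t_2)\cdots Y_k(t_{k-1},\eta).$$

\begin{Lemma}\label{det}
Let $Y$ have degree at most $2$ in each variable, and suppose that $Y(t,t)=bI$ identically, where $b\in K$. Then
$$\det(\la I-ax-[Y])=(\la^m-a^{m-1}b)^r\qquad(\la,a\in K).$$
If $\la^m=a^{m-1}b\ne0$, then $\la I-ax-[Y]$ has a kernel of dimension $r$.
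\end{Lemma}

\begin{proof}
We may assume that $a\la\ne0$. Put $t=\la/a$ and $c=a^{m-1}\la^{-m}$. Let $e_1,\dots,e_m$ be the standard basis of $K^m$. Write $[Y]=UY'Q$, where $Y'$ has blocks $Y^{(i,j)}$, the block row $U$ has blocks $I\otimes J^ie_m$, and the block column $Q$ has blocks $I\otimes e_1^\top J^j$, for $0\le i,j\le2$. The $(j,i)$ block of $Q(\la I-ax)^{-1}U$ is $ct^{i+j}I$. So this matrix equals $c\tau\tau^\top$, where $\tau^\top=\begin{pmatrix}I&tI&t^2I\end{pmatrix}$.

Matrices of the form $I-AA'$ and $I-A'A$ have equal determinants and equal nullities. Using this twice, we may replace $I-(\la I-ax)^{-1}[Y]$ by the $r\times r$ matrix
$$I-c\tau^\top Y'\tau=I-cY(t,t)=(1-cb)I.$$
Both claims follow, since $\det(\la I-ax)=\la^{rm}$.
\end{proof}

Note that $\la^m-a^{m-1}b$ is irreducible, being linear in $b$ with coprime coefficients.

\subsection*{Sharpness}
The bound in Corollary~\ref{square} cannot be lowered by more than a constant, even for pairs to which the criteria quoted in the Introduction do not apply.

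\begin{Pro}\label{sharp}
For every even $n\ge10$, there is a generating pair $S$ of $M_n(K)$ such that
\begin{enumerate}
\item[(a)] the generic determinant of $S$ is the square of an irreducible polynomial;
\item[(b)] all minimal polynomials of elements of $L$ have degree at most $n/2$;
\item[(c)] $\ell(S)\ge2n-14$.
\end{enumerate}
\end{Pro}

\begin{proof}
Let $r=2$ and $m=n/2$. Put
$$P(t)=tE_{12}+t^2E_{21},\qquad Y=I+P(\xi)-P(\eta),\qquad y=[Y],$$
and let $S=\{x,y\}$. Since $P(t)^2=t^3I$, we have
$$Y(0,s)Y(s,t)Y(t,0)=(1-s^3-t^3)I+P(s)P(t)-s^3P(t)+t^3P(s).$$
The coefficients of $st^2$, $s^2t$, $st^3$ and $s^2t^3$ are $E_{11}$, $E_{22}$, $E_{12}$ and $E_{21}$. By~\eqref{word}, the algebra generated by $S$ contains all $[\xi^i\eta^jF]$ for four polynomials $F$ whose constant terms form a basis of $M_2(K)$. These matrices span $M_n(K)$, by descending induction on $i+j$. So $S$ generates.

(a) This is immediate from Lemma~\ref{det}, applied to $bY$.

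(b) Over $\C$, and for $ab\ne0$, the same lemma gives $m$ two-dimensional eigenspaces of $ax+by$, and so $(ax+by)^m=a^{m-1}bI$. This is a polynomial identity with integer coefficients. Hence it holds for all $a,b$ in any field.

(c) Define a nonzero linear functional $\psi$ on $M_n(K)$ by letting $\psi([F])$ be the coefficient of $(\xi\eta)^{m-1}$ in
$$F_{21}-(\xi+\eta)F_{12},$$
where the subscripts refer to matrix entries. The displayed expression vanishes for $F=Y$ and for diagonal $F$. In the identity
$$Y(\xi,t)Y(t,\eta)=Y(\xi,\eta)+(P(\xi)-P(t))(P(t)-P(\eta)),$$
the last term is diagonal. Thus $\psi$ vanishes on all words containing $y$ at most twice.

Some word has $\psi\ne0$. It has the form~\eqref{word}, with $k\ge3$ and all factors equal to $y$. Here $F\ne0$, which forces all $c_1,\dots,c_{k-1}$ to be at least $m-5$. Also, $F$ has total degree at most 4, which forces $i+j\ge2m-7$. The length of the word is therefore at least $3+2(m-5)+(2m-7)=2n-14$.
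\end{proof}

\subsection*{Higher powers}
Squares are the first case beyond distinct eigenvalues in a sequence of cases that exhausts the conjecture. In the second half of the next proof, we use pairs of large matrices to sharpen the constant term of a linear bound. This idea is taken from~\cite[Section~8]{V}.

\begin{Pro}\label{equiv}
Suppose that Paz's conjecture holds for all generating sets whose generic determinant is a power of an irreducible polynomial. Then it holds for all generating sets.
\end{Pro}

\begin{proof}
Let $r\ge2$, and let $S$ generate $M_r(K)$, with length $\ell$. We may assume that $S=\{s_1,\dots,s_g\}$ is finite. Let $\phi\ne0$ be a linear functional on $M_r(K)$ that vanishes on $L_{\ell-1}(S)$.

Consider first the set
$$S'=\{x,\ [I],\ [(\xi-\eta)s_1],\ \dots,\ [(\xi-\eta)s_g]\}.$$
Its first two elements generate $I\otimes M_m(K)$, so $S'$ generates $M_{rm}(K)$. By Lemma~\ref{det}, its generic determinant is the $r$-th power of an irreducible polynomial. Let $\psi([F])$ be the value of $\phi$ on the coefficient of $(\xi\eta)^{m-1}$ in $F$. This nonzero functional vanishes on the powers of $x$.

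In a word~\eqref{word} in $S'$, the polynomial $F$ has coefficients in $L_k(S)$ and degree at most 1 in each variable. It is zero unless $c_1,\dots,c_{k-1}\ge m-3$. So $\psi\ne0$ also requires $k\ge\ell$ and $i,j\ge m-2$. Consequently,
$$(\ell+1)(m-3)\le\ell(S')\le2rm-2.$$
Letting $m\to\infty$, we get $\ell\le2r-1$. This bound now holds for all generating sets of all matrix algebras.

Next, let $m>g+1$, and consider the pair
$$S''=\{x,[T]\},\qquad T=I+s_1\eta+\dots+s_g\eta^g.$$
By~\eqref{word}, a nonzero word containing $[T]$ exactly $k\ge1$ times equals $[\xi^i\eta^jaT]$, where $a$ is a product of $k-1$ coefficients of $T$, and $c_1,\dots,c_{k-1}\ge m-1-g$. All such products $a$ occur, and $T$ is invertible modulo $\eta^m$. Hence $S''$ generates $M_{rm}(K)$.

Put $q=\lfloor\sqrt m\rfloor+1$. For $m-q\le i,j<m$, let $\psi_{ij}([F])$ be the value of $\phi$ on the coefficient of $\xi^i\eta^j$ in $FT^{-1}$. These $q^2>m$ functionals are linearly independent, so a nonzero linear combination of them vanishes on the $m$-dimensional space $K[x]$. It is nonzero on a word $[\xi^i\eta^jaT]$ only if $k-1\ge\ell$ and $i,j\ge m-q$. Therefore,
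$$\ell(m-1-g)+2(m-q)\le\ell(S'')\le2rm-1.$$
Letting $m\to\infty$, we get $\ell\le2r-2$.
\end{proof}

\section{An open problem}
By Proposition~\ref{equiv}, what remains of Paz's conjecture is to extend Corollary~\ref{square} to $r$-th powers with $r\ge3$. Propositions~\ref{rankone} and~\ref{pair} are available for kernels of any dimension $r$. The degeneration in the proof of Theorem~\ref{main}, however, only lowers the rank of a slow matrix below $r$, while Proposition~\ref{rankone} needs rank one. Can one always reach rank one when $r=3$?

\end{document}
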